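\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Ch}{\textsc{Choosability}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\calO}{\mathcal{O}}

\title{Hardness of Choosability on Cographs, Claw-Free Graphs,\\ and $(P_1+P_3)$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-choosable if it can be properly colored from every assignment of lists of size $k$.
The complexity of the \Ch{} problem, where $k$ is part of the input, was known on $H$-free graphs
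for all $H$ except $P_4$, $K_{1,3}$, $P_1+P_3$, and $P_1+P_2$.
We prove that the first three cases are hard.
On cographs the problem is \coNP-hard, even when $k$ equals the chromatic number,
so it is intractable already at clique-width two.
It is \NP-hard to decide whether a cubic graph is $3$-edge-choosable, which settles the claw-free case.
Finally, \Ch{} is \coNP-hard on $(P_1+P_3)$-free graphs.
\end{abstract}

\section{Introduction}
List coloring is among the most studied variants of vertex coloring.
It was introduced by Vizing~\cite{Viz} and by Erd\H{o}s, Rubin, and Taylor~\cite{ERT}.
The associated \Ch{} problem asks, for a graph $G$ and an integer $k$,
whether $G$ has a proper coloring from \emph{every} assignment of lists of $k$ colors to its vertices.
The least such $k$, the \emph{choice number}, can be far from the chromatic number.
For instance, it is unbounded on complete bipartite graphs.

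The quantification over all lists also affects the complexity.
\Ch{} is $\Pi_2^p$-complete~\cite{ERT}, and Gutner~\cite{Gut} showed that this persists on planar graphs.
On restricted classes, hardness is difficult to prove, since a reduction cannot prescribe the lists.
Coloring from \emph{given} lists is \NP-complete on cographs~\cite{JS},
but this does not imply that \Ch{} is hard there.

There are several tractable cases.
Fellows et al.~\cite{Fel} showed that \Ch{} is fixed-parameter tractable by treewidth.
Golovach and Heggernes~\cite{GH} solved it in linear time on $P_5$-free graphs for each fixed $k$,
and proved it \NP-hard on this class when $k$ is part of the input.
In 2013, Golovach, Heggernes, van 't Hof, and Paulusma~\cite{GHHP} classified the problem on $H$-free graphs for all
\[ H \notin \{P_4,\; K_{1,3},\; P_1+P_3,\; P_1+P_2\}. \]
It is polynomial-time solvable if $H \in \{P_1, 2P_1, 3P_1, P_2, P_3\}$, and \NP-hard otherwise.
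The four missing cases form Open Problem~5 in the survey of Golovach, Johnson, Paulusma, and Song~\cite{GJPS}.
Here we show that three of them are hard.

The first and main result is that \Ch{} is \coNP-hard on $P_4$-free graphs, also known as cographs
(Theorem~\ref{thm:cographs}).
The hard instances are simple: a complete graph minus one edge, joined to a forest of stars.
They have clique-width two and become chordal when one vertex is deleted.
In contrast, the chromatic number can be computed in polynomial time for every fixed clique-width~\cite{KR},
and on chordal graphs the choice number equals the clique number.

The second result is that deciding whether a cubic graph is $3$-edge-choosable is \NP-hard
(Theorem~\ref{thm:claw}).
Hence \Ch{} is \NP-hard on claw-free graphs, already for $k=3$.
This would follow from Holyer's theorem~\cite{Hol} together with the List Edge Coloring Conjecture.
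Our proof is unconditional.

The third result is that \Ch{} is \coNP-hard on $(P_1+P_3)$-free graphs (Theorem~\ref{thm:p1p3}),
another class on which the chromatic number is easy to compute~\cite{KKTW}.
Together with~\cite{GHHP}, we obtain the following.

\begin{corollary}
Assume $\textsf{P} \neq \NP$, and let $H \neq P_1+P_2$.
Then \Ch{} is polynomial-time solvable on $H$-free graphs if and only if
$H$ is an induced subgraph of $3P_1$ or of $P_3$.
\end{corollary}

We do not resolve the case $H = P_1+P_2$, that of complete multipartite graphs.
Also, for $P_4$ and $P_1+P_3$ our many-one reductions prove \coNP-hardness,
which gives \NP-hardness under Turing reductions.
Whether these two cases are $\Pi_2^p$-complete remains open.

Section~\ref{sec:prelim} collects notation and the known results that we use.
Sections~\ref{sec:cographs}, \ref{sec:claw}, and~\ref{sec:p1p3} treat the three classes,
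and can be read independently.

\section{Preliminaries}\label{sec:prelim}
\paragraph*{Graphs.}
Graphs are finite, without loops or parallel edges.
We write $G+G'$ for the disjoint union and $rG$ for the disjoint union of $r$ copies of $G$.
The \emph{join} of $G$ and $G'$ arises from $G+G'$ by adding all edges between the two graphs.
A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$.
The path on $t$ vertices is $P_t$.
The $P_4$-free graphs, or \emph{cographs}, are those built from single vertices by disjoint unions and joins.
The graph $K_{1,3}$ is the \emph{claw}, and line graphs are claw-free.

\paragraph*{List Colorings.}
A \emph{$k$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of exactly $k$ colors.
For a vertex set $W$, let $L(W) = \bigcup_{v \in W} L(v)$.
An \emph{$L$-coloring} is a proper coloring in which each $v$ receives a color from $L(v)$.
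A graph is \emph{$k$-choosable} if it has an $L$-coloring for every $k$-list assignment $L$,
and \emph{$k$-edge-choosable} if its line graph is $k$-choosable.

\begin{center}
\fbox{\parbox{.85\textwidth}{\Ch\\
\emph{Input:} Graph $G$, integer $k$\\
\emph{Question:} Is $G$ $k$-choosable?}}
\end{center}

\begin{theorem}[Erd\H{o}s et al.~\cite{ERT}]\label{thm:ert}
The complement of $mK_2$ is $m$-choosable.
\end{theorem}

\begin{lemma}[Kierstead~\cite{Kie}, Reed and Sudakov~\cite{RS}]\label{lem:pot}
If $G$ is not $k$-choosable, then there is a $k$-list assignment $L$ with $|L(V(G))| < |V(G)|$
such that $G$ has no $L$-coloring.
\end{lemma}

\paragraph*{Signs of Edge Colorings.}
Fix an order of the three edges at each vertex of a cubic graph.
A proper edge coloring with colors $1,2,3$ then defines a permutation at each vertex.
The \emph{sign} of the coloring is the product of the signs of these permutations.
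The following criterion comes from the method of Alon and Tarsi~\cite{AT}.

\begin{theorem}[see Alon~\cite{Alo93}, Ellingham and Goddyn~\cite{EG}]\label{thm:signs}
If the signs of the proper $3$-edge-colorings of a cubic graph have a nonzero sum,
then the graph is $3$-edge-choosable.
\end{theorem}

\paragraph*{Source Problems.}
In \textsc{3-Partition}, we are given positive integers $b_1, \dots, b_{3m} \le t$ with sum $mt$,
and ask for a partition into $m$ triples of sum $t$.
This is \NP-complete even when the numbers are written in unary~\cite{GJ}.
We also use \textsc{3-SAT} and the following gap version of \textsc{Vertex Cover}.

\begin{theorem}[see~\cite{AK,CC}]\label{thm:vc}
There is a constant $\gamma > 0$ for which the following is \NP-hard.
Given a cubic graph on $N$ vertices and an integer $0 \le \sigma \le N$,
distinguish whether it has a vertex cover of size at most $\sigma$,
or all its vertex covers have size at least $\sigma + \gamma N$.
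\end{theorem}

\section{Cographs}\label{sec:cographs}
We reduce from \textsc{3-Partition}, and begin with an outline.
The graph is the join of an almost complete graph $J$ and a forest with one star per number.
A list assignment admits no coloring when every coloring of $J$ is obstructed by some star.
Obstructing the colorings of one side of a join one at a time goes back to~\cite{ERT};
see also Gravier, Maffray, and Mohar~\cite{GMM}.

The stars can obstruct only $\calO(k^3)$ sets of colors, and this determines the lists on $J$ up to symmetry.
The remaining task amounts to covering the edges of $k$ copies of $K_k$.
We show that this is possible only if each copy is handled by three stars with exactly $2k-3$ leaves in total.

\subsection{Construction}
\begin{lemma}\label{lem:normal}
The following problem is \NP-hard.
Given $k \ge 600$ and integers $a_1, \dots, a_{3k} \in [0.6k, 0.7k]$ with sum $k(2k-3)$,
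decide whether they can be partitioned into $k$ triples of sum $2k-3$.
\end{lemma}
\begin{proof}
Given a unary instance of \textsc{3-Partition}, let $k = 300(m+t)$ and $c = 2k/3-1$, so that $3c = 2k-3$.
Take the numbers $c + 4(3b_i - t)$, and add $k-m$ copies of the three numbers $c+1$, $c+1$, $c-2$.
The sum is $3kc$, and every number is within $8t+1 \le k/30$ of $2k/3$.

A solution of the original instance clearly gives a solution of the new one.
Conversely, consider the numbers minus $c$, modulo $4$.
A triple of sum $3c$ has residues $(0,0,0)$, $(0,2,2)$, or $(1,1,2)$.
The numbers of residue $1$ need $k-m$ triples of the last kind, and these use up all added numbers.
The other $m$ triples solve the original instance.
\end{proof}

Fix an instance as in Lemma~\ref{lem:normal}.
Let $J$ be the graph on $K \cup \{p,q\}$, with $|K| = k-3$, in which all pairs except $pq$ are adjacent.
For $1 \le i \le 3k$, let $T_i$ be a star with center $z_i$ and $a_i$ leaves.
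Let $G$ be the join of $J$ and $T_1 + \dots + T_{3k}$.
Then $G$ is a cograph with $\calO(k^2)$ vertices and chromatic number $k$, and $G - q$ is chordal.

Let $L$ be a $k$-list assignment of $G$.
A \emph{palette} is the set of colors used by some $L$-coloring of $J$.
A star $T_i$ \emph{blocks} a palette $S$ if $T_i$ has no $L$-coloring that avoids $S$.
Thus $G$ has no $L$-coloring if and only if each palette is blocked by some star.

\begin{observation}\label{obs:block}
The star $T_i$ blocks $S$ if and only if, for every $\xi \in L(z_i) \setminus S$,
the set $S \cup \{\xi\}$ is the list of a leaf of $T_i$.
Every blocked palette has $k-1$ colors, and fewer than $2k^3$ palettes are blocked.
\end{observation}
\begin{proof}
We have $|S| \le k-1$.
Once $z_i$ has color $\xi$, a leaf cannot be colored exactly when its list is contained in $S \cup \{\xi\}$,
and then the two sets are equal.
As $L(z_i) \setminus S \neq \emptyset$, a blocked palette is a $(k-1)$-subset of the list of one of the $k(2k-3)$ leaves.
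\end{proof}

\subsection{The Lists on the Dense Side}
We need an elementary bound on the number of color sets of a complete graph.

\begin{lemma}\label{lem:count}
Suppose that a complete graph on $r$ vertices has lists such that every set of at most $c$ colors
is avoided by some list coloring.
Then its list colorings use at least $\binom{r+c}{c}$ different sets of colors.
\end{lemma}
\begin{proof}
These sets are the bases of a transversal matroid of rank $r$ (see~\cite{Oxl}).
We prove the bound by induction on $r+c$, for all matroids of rank $r$
in which every set of at most $c$ elements is avoided by a basis.
It is trivial if $r = 0$ or $c = 0$.
Otherwise, let $e$ be an element of some basis.
Deleting $e$ gives a matroid with parameters $(r, c-1)$.
Contracting $e$ gives one with parameters $(r-1, c)$, because $e$ can be exchanged into any basis.
So there are at least $\binom{r+c-1}{c-1} + \binom{r+c-1}{c} = \binom{r+c}{c}$ bases.
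\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $G$ has no $L$-coloring.
Then, up to exchanging $p$ and $q$, all vertices of $K \cup \{p\}$ have the same list,
and this list is disjoint from $L(q)$.
\end{lemma}
\begin{proof}
If $L(p)$ and $L(q)$ had a common color, we could use it on both vertices and color $K$ greedily.
This would give a palette with $k-2$ colors, which is not blocked.
Hence $L(p) \cap L(q) = \emptyset$, and we may treat $J$ as a complete graph.
Suppose that the conclusion fails.
We find at least $k^4/24 > 2k^3$ palettes, contradicting Observation~\ref{obs:block}.

If every set of at most four colors is avoided by some palette,
then Lemma~\ref{lem:count} gives $\binom{k+3}{4} \ge k^4/24$ palettes.
Otherwise, by Hall's theorem, there is a nonempty $W \subseteq V(J)$ with $|L(W)| \le |W| + 3$.
Then $|W| \ge k-3$.
Since $|L(W)| < 2k$, the set $W$ does not contain both $p$ and $q$, and we may assume that $W \subseteq K \cup \{p\}$.

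\emph{Case 1: some $k-3$ vertices of $K \cup \{p\}$ have the same list $A$.}
Let $v$ be the remaining vertex of $K \cup \{p\}$.
As the conclusion fails, $L(v) \neq A$.
If $v \neq p$, then $L(q)$ is disjoint from $L(p) = A$.
If $v = p$, then $L(q) \neq A$, again because the conclusion fails, and $L(v)$ and $L(q)$ are disjoint.
In both situations, one of $L(v)$ and $L(q)$ has at least $k/2$ colors outside $A$, and the other has at least one.
So $v$ and $q$ can be colored with at least $k/2-1$ different two-element sets that are disjoint from $A$.
Each of these forms a palette with any $k-3$ colors of $A$.
This gives $(k/2-1)\binom{k}{3} \ge k^4/24$ palettes.

\emph{Case 2: otherwise.}
Then $W = K \cup \{p\}$ and $|L(W)| = k+1$.
Every nonempty $W' \subseteq W$ satisfies $|L(W')| \ge |W'| + 3$.
By Hall's theorem and Lemma~\ref{lem:count}, the colorings of $W$ use at least $\binom{k+1}{3}$ different sets.
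Moreover, $q$ has at least $k-1$ colors outside $L(W)$, since $L(q)$ avoids $L(p) \subseteq L(W)$.
This gives $(k-1)\binom{k+1}{3} \ge k^4/24$ palettes.
\end{proof}

From now on, we only consider assignments in which $K \cup \{p\}$ has a common list $A$
and $q$ has a list $B$ disjoint from $A$.
For distinct $x, y \in A$ and $\beta \in B$, write
\[ S(x,y,\beta) = (A \setminus \{x,y\}) \cup \{\beta\}
\qquad\text{and}\qquad
A_{x,\beta} = (A \setminus \{x\}) \cup \{\beta\}. \]
The palettes are exactly the sets $S(x,y,\beta)$, and $S(x,y,\beta) \cup \{y\} = A_{x,\beta}$.

\subsection{Correctness}
\begin{lemma}\label{lem:co:yes}
If the numbers $a_i$ can be partitioned into triples of sum $2k-3$, then $G$ is not $k$-choosable.
\end{lemma}
\begin{proof}
Match the $k$ triples with the $k$ colors in $B$, and let $I$ be the index set of the triple matched with $\beta$.
Partition $A$ into three single colors $x_i$ and three sets $D_i$ of size $k-2-a_i$, for $i \in I$.
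The sizes add up to $3 + 3(k-2) - (2k-3) = k$, as required.
The set $Y_i = \{x_i\} \cup \bigcup_{j \in I \setminus \{i\}} D_j$ has $a_i$ elements.
Give $z_i$ the list $A_{x_i,\beta}$, and give the leaves of $T_i$ the lists $A_{y,\beta}$ for $y \in Y_i$.

Consider a palette $S = S(x,y,\beta)$.
Suppose that one of $x,y$ is some $x_i$, say $x = x_i$.
Then $L(z_i) \setminus S = \{y\}$ and $S \cup \{y\} = A_{x_i,\beta}$, so $T_i$ blocks $S$.
Otherwise, choose $i \in I$ such that $D_i$ contains neither $x$ nor $y$.
Then $x,y \in Y_i$ and $L(z_i) \setminus S = \{x,y\}$, so again $T_i$ blocks $S$.
\end{proof}

For the converse, we have to exclude that a star gains anything by spreading its leaves over several colors of $B$,
or by using lists of another form.

\begin{lemma}\label{lem:co:no}
If $G$ is not $k$-choosable, then the numbers $a_i$ can be partitioned into triples of sum $2k-3$.
\end{lemma}
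\begin{proof}
Let $L$ be a $k$-list assignment with no $L$-coloring, and let $A$ and $B$ be given by Lemma~\ref{lem:rigid}.
For $\beta \in B$, define
\[ Y_{i,\beta} = \{ y \in A \mid A_{y,\beta} \text{ is the list of a leaf of } T_i \}
\quad\text{if } L(z_i) \subseteq A \cup \{\beta\}, \]
and $Y_{i,\beta} = \emptyset$ otherwise.
For each $\beta$ and each $y \in Y_{i,\beta}$, mark one leaf of $T_i$ with list $A_{y,\beta}$.
Then $T_i$ has $w_i = a_i - \sum_\beta |Y_{i,\beta}|$ unmarked leaves.

We say that $T_i$ is \emph{attached to $\beta$ with anchor $x$} if $L(z_i) = A_{x,\beta}$.
A star is attached to at most one color.
If it is attached to $\beta$, then $Y_{i,\beta'} = \emptyset$ for all $\beta' \neq \beta$, so $a_i = |Y_{i,\beta}| + w_i$.
Let $I_\beta$ be the set of indices of the stars attached to $\beta$.
Let $X_\beta$ be the set of all $x$ such that, for some $i \in I_\beta$, the color $x$ is the anchor of $T_i$ and lies in $Y_{i,\beta}$.

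Call a palette $S(x,y,\beta)$ \emph{exceptional} if it is blocked by a star $T_i$ with $L(z_i) \not\subseteq A \cup \{\beta\}$.
Let $e_\beta$ be the number of exceptional palettes that contain $\beta$.

\begin{claim}\label{cl:exc}
$\sum_\beta e_\beta \le 2 \sum_i w_i$.
\end{claim}
\begin{claimproof}
By Observation~\ref{obs:block}, an exceptional palette is contained in the list of a leaf
that has exactly two colors outside $A$.
Such a leaf is unmarked, and its list contains at most two palettes.
\end{claimproof}

\begin{claim}\label{cl:pair}
If $x,y \in A \setminus X_\beta$ are distinct and $S(x,y,\beta)$ is not exceptional,
then $x,y \in Y_{i,\beta}$ for some $i$.
\end{claim}
\begin{claimproof}
The palette is blocked by some $T_i$ with $L(z_i) \subseteq A \cup \{\beta\}$.
Suppose that $x \notin L(z_i)$.
Then $T_i$ is attached to $\beta$ with anchor $x$, and $y \in L(z_i)$.
By Observation~\ref{obs:block}, $A_{x,\beta}$ is the list of a leaf of $T_i$.
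This means that $x \in X_\beta$, a contradiction.
So $x \in L(z_i)$, and likewise $y \in L(z_i)$.
By the same observation, $A_{y,\beta}$ and $A_{x,\beta}$ are lists of leaves of $T_i$.
\end{claimproof}

Define the \emph{charge} of $\beta$ as
\[ c_\beta = \sum_{i=1}^{3k} |Y_{i,\beta}| + 0.9 \sum_{i \in I_\beta} w_i + 0.05\, e_\beta . \]
By Claim~\ref{cl:exc},
\begin{equation}\label{eq:total}
\sum_{\beta \in B} c_\beta \le \sum_{i,\beta} |Y_{i,\beta}| + \sum_i w_i = \sum_i a_i = k(2k-3).
\end{equation}

\begin{claim}\label{cl:charge}
We have $c_\beta \ge 2k-3$. If equality holds, then $|I_\beta| = 3$ and $w_i = 0$ for all $i \in I_\beta$.
\end{claim}
\begin{claimproof}
Each $i \in I_\beta$ contributes at least $0.9a_i \ge 0.54k$.
So $c_\beta > 2k$ if $|I_\beta| \ge 4$, and we may assume that $|X_\beta| \le |I_\beta| \le 3$.

Let $U$ be the set of colors in $A \setminus X_\beta$ that lie in $Y_{i,\beta}$ for at most one $i$.
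Each $Y_{i,\beta}$ has at most $0.7k$ elements.
Hence, for $x \in U$, at least $0.3k - 4 \ge 176$ colors $y \in A \setminus (X_\beta \cup \{x\})$
lie in no set $Y_{i,\beta}$ together with $x$.
For each of them, $S(x,y,\beta)$ is exceptional by Claim~\ref{cl:pair}.
A palette is counted at most twice in this way, so $e_\beta \ge 88|U|$, and $0.05\,e_\beta \ge 2|U|$.

The colors in $X_\beta$ lie in at least one of the sets $Y_{i,\beta}$,
and those in $A \setminus (X_\beta \cup U)$ lie in at least two. Therefore
\[ c_\beta \ge |X_\beta| + 2(k - |X_\beta| - |U|) + 2|U| + 0.9\sum_{i \in I_\beta} w_i
= 2k - |X_\beta| + 0.9\sum_{i \in I_\beta} w_i , \]
and both statements follow.
\end{claimproof}

As $|B| = k$, inequality~\eqref{eq:total} forces equality in Claim~\ref{cl:charge} for every $\beta$.
The sets $I_\beta$ are then $k$ disjoint triples, so they contain all indices.
Hence all $w_i$ are zero, and by Claim~\ref{cl:exc}, so are all $e_\beta$.
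Since every star is attached to some color, $Y_{i,\beta} = \emptyset$ for $i \notin I_\beta$.
We conclude that $\sum_{i \in I_\beta} a_i = c_\beta = 2k-3$ for every $\beta$.
\end{proof}

Lemmas~\ref{lem:normal}, \ref{lem:co:yes}, and~\ref{lem:co:no} yield the main theorem.

\begin{theorem}\label{thm:cographs}
\Ch{} is \coNP-hard on cographs.
This holds even if $k$ is the chromatic number of the input graph
and the graph can be made chordal by deleting one vertex.
\end{theorem}

\section{Claw-Free Graphs}\label{sec:claw}
We reduce from \textsc{3-SAT}.
An unsatisfiable formula will give a cubic graph with no proper $3$-edge-coloring.
For a satisfiable formula we want to apply Theorem~\ref{thm:signs}, so we must prevent the signs from cancelling.
We do this by gluing a graph to a copy of itself, which makes the sum of the signs a sum of squares.
It then suffices to find one coloring of the gluing edges whose extensions all have the same sign.

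Our gadgets have \emph{half-edges}, which have only one endpoint.
\emph{Joining} two half-edges replaces them by an edge between their endpoints.
Every vertex meets exactly three edges or half-edges.
In this section, a \emph{coloring} is a proper coloring of the edges and half-edges with $1,2,3$,
and its sign is defined as before.
For distinct colors $x$ and $y$, let $[x,y]$ be the sign of the permutation that starts with $x,y$.
It is $+1$ exactly when $y \equiv x+1 \pmod 3$.

\subsection{Gadgets}
The \emph{inverter} is the inverting component of Holyer~\cite{Hol}.
It consists of the three paths $s v_a v_c t$, $s v_d v_b t$, and $s v_e t$,
with half-edges $a,b,c,d,e$ at $v_a, v_b, v_c, v_d, v_e$, respectively.
The order at $s$ is $(sv_a, sv_d, sv_e)$, and the order at $t$ is $(tv_c, tv_b, tv_e)$.
At every other vertex, the edge to $s$ or $t$ comes first and the half-edge comes last.
We use the name of a half-edge also for its color.
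The first statement below is Holyer's, and we need the signs in addition.

\begin{lemma}\label{lem:inverter}
An assignment of colors to $a,b,c,d,e$ extends to a coloring of the inverter if and only if
either $a=b$ and $c,d,e$ are distinct, or $c=d$ and $a,b,e$ are distinct.
The sign of an extension is $-[c,d]$ in the first case and $[a,b]$ in the second.
\end{lemma}
\begin{proof}
The inverter has seven vertices.
So a permutation $\pi$ of the colors multiplies the sign of a coloring by the sign of $\pi$, just as it does $[x,y]$.
It is therefore enough to list the colorings that give $(sv_a, sv_d, sv_e)$ the colors $(1,2,3)$.
In these, $tv_e$ does not have color $3$, which leaves four possibilities at $t$ and the following six colorings.
\[
\begin{array}{ccc|cc|ccccc|c}
tv_c & tv_b & tv_e & v_av_c & v_dv_b & a & b & c & d & e & \text{sign} \\ \hline
1&3&2 & 3&1 & 2&2&2&3&1 & - \\
3&2&1 & 2&1 & 3&3&1&3&2 & + \\
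2&3&1 & 3&1 & 2&2&1&3&2 & + \\ \hline
1&3&2 & 2&1 & 3&2&3&3&1 & - \\
3&2&1 & 2&3 & 3&1&1&1&2 & + \\
3&1&2 & 2&3 & 3&2&1&1&1 & -
\end{array}
\]
In the first three rows, the color $a=b$ equals $c$, $d$, and $e$, respectively, and the sign is $-[c,d]$.
In the last three, the color $c=d$ equals $a$, $b$, and $e$, respectively, and the sign is $[a,b]$.
\end{proof}

A \emph{ring of length $2r$} consists of $2r$ inverters, indexed modulo $2r$,
in which $c_i$ is joined to $a_{i+1}$ and $d_i$ is joined to $b_{i+1}$.
These two edges form \emph{link $i$}.
In a coloring, a link is \emph{open} if its two edges have different colors.

\begin{lemma}\label{lem:ring}
In every coloring of a ring of length $2r$, the open links are exactly the odd ones or exactly the even ones,
$e_i = e_{i+1}$ holds for each open link $i$, and the sign is $(-1)^r$.
Conversely, if the half-edges are assigned colors with $e_i = e_{i+1}$ for all $i$ of one parity,
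then this extends to a coloring in which the links of that parity are open.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:inverter}, exactly one of the two links at each inverter is open.
If link $i$ is open, then both $e_i$ and $e_{i+1}$ have the color that the link misses.
Moreover, inverters $i$ and $i+1$ have signs $-[c_i,d_i]$ and $[c_i,d_i]$, with product $-1$.
For the converse, give each link $i$ of the chosen parity the two colors other than $e_i$,
give both edges of each remaining link color $1$, and apply Lemma~\ref{lem:inverter}.
\end{proof}

The \emph{clause gadget} is a path $u_1u_2u_3u_4u_5$ with seven half-edges.
One of them, called $f$, is at $u_2$.
The others form three \emph{pairs}, located at $\{u_1,u_4\}$, $\{u_1,u_5\}$, and $\{u_3,u_5\}$.

\begin{lemma}\label{lem:clause}
The clause gadget has no coloring in which all three pairs are monochromatic.
If one pair and $f$ are given three distinct colors,
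then this has exactly one extension to a coloring in which the other two pairs are monochromatic.
\end{lemma}
\begin{proof}
Suppose that all pairs are monochromatic, and join the half-edges of each pair.
A color other than that of $f$ then forms a perfect matching on five vertices, which is impossible.

For the second statement, join the half-edges of each of the other two pairs,
and connect the three remaining half-edges to a new vertex $w$.
The result is the triangular prism.
Its triangles are $u_1u_2w$ and $u_3u_4u_5$ if the given pair is the first or the second,
and $u_1u_4u_5$ and $u_2u_3w$ if it is the third.
The prism has exactly one coloring up to permuting the colors,
so the colors at $w$ extend in exactly one way.
\end{proof}

\subsection{The Reduction}
\begin{theorem}\label{thm:claw}
It is \NP-hard to decide whether a cubic graph is $3$-edge-choosable.
In particular, \Ch{} is \NP-hard on claw-free graphs, even for $k=3$.
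\end{theorem}
\begin{proof}
Consider a formula with exactly three literals per clause.
Take a clause gadget for each clause, and match its pairs with the three literals.
For a variable with $o$ occurrences, take a ring of length $6o+4$.
Assign to the $j$th occurrence the link $i = 6j$ if it is positive, and $i = 6j+1$ if it is negative.
Join $e_i$ and $e_{i+1}$ to the two half-edges of the corresponding pair.
Call the result $X$, and call its remaining half-edges \emph{free}.
Note that $e_0, \dots, e_4$ are free in each ring, and so are $e_{i-1}$ and $e_{i+2}$ for each assigned link $i$.

Let $Z$ be obtained from two copies of $X$ by joining each free half-edge to its copy.
Then $Z$ is a simple cubic graph.
We order the edges at the vertices of the clause gadgets arbitrarily, and use the same orders in both copies.

A coloring of $X$ defines a truth assignment: a variable is true if the odd links of its ring are open.
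A literal is then false exactly when its link is open, and in that case its pair is monochromatic by Lemma~\ref{lem:ring}.
By Lemma~\ref{lem:clause}, the assignment satisfies the formula.
So if the formula is unsatisfiable, then $Z$ has no coloring and is not $3$-edge-choosable.

Now fix a satisfying assignment.
We construct a coloring $\varphi_0$ of $X$.
In each clause, select a true literal, give its pair and $f$ three distinct colors,
and complete the coloring of the gadget as in Lemma~\ref{lem:clause}.
In each ring, we need $e_i = e_{i+1}$ for all links $i$ that the assignment requires to be open.
For such a link, both $e_i$ and $e_{i+1}$ are already colored only if the link belongs to a false literal,
and then their colors agree.
So we can color the free half-edges to meet all these equalities.
Since $e_0, \dots, e_4$ are free, we can also ensure that $e_2 \neq e_3$ if the variable is true,
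and $e_1 \neq e_2$ if it is false.
Lemma~\ref{lem:ring} completes the coloring $\varphi_0$.

\begin{claim}\label{cl:sign}
Every coloring $\varphi$ of $X$ that agrees with $\varphi_0$ on the free half-edges has the same sign as $\varphi_0$.
\end{claim}
\begin{claimproof}
The inequality $e_2 \neq e_3$ or $e_1 \neq e_2$ forces $\varphi$ to have the same open links as $\varphi_0$.
So the pairs of false literals are monochromatic in $\varphi$.
If link $i$ belongs to a true literal, then links $i-1$ and $i+1$ are open.
Hence $e_i$ and $e_{i+1}$ have the colors of the free half-edges $e_{i-1}$ and $e_{i+2}$,
and this pair is colored as in $\varphi_0$.
Thus, in each clause gadget, $f$ and the selected pair are colored as in $\varphi_0$,
and the other two pairs are monochromatic.
By Lemma~\ref{lem:clause}, $\varphi$ and $\varphi_0$ agree on all clause gadgets.
By Lemma~\ref{lem:ring}, they have the same sign on each ring.
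\end{claimproof}

For an assignment $\psi$ of colors to the free half-edges,
let $\Sigma(\psi)$ be the sum of the signs of the colorings of $X$ that extend $\psi$.
The signs of the colorings of $Z$ sum to $\sum_\psi \Sigma(\psi)^2$.
By Claim~\ref{cl:sign}, this is positive, so $Z$ is $3$-edge-choosable by Theorem~\ref{thm:signs}.
\end{proof}

\section{$(P_1+P_3)$-Free Graphs}\label{sec:p1p3}
We reduce from the gap problem of Theorem~\ref{thm:vc}.
The graph is the join of a \emph{core}, which encodes the instance,
many independent sets of constant size called \emph{blocks},
and a much larger \emph{padding}, which is the complement of a perfect matching.
The graph has roughly $2k$ vertices, so by Lemma~\ref{lem:pot} only roughly $2k$ colors matter.

A small vertex cover yields lists that force almost all vertices of the core and the padding to take distinct colors,
and then too few colors are left for the blocks.
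If all vertex covers are large, then for any lists many pairs of core vertices can share a color.
We use this saving to color the core and the blocks so that no padding vertex loses too many colors.

\subsection{Construction}
Let $\gamma$ be the constant of Theorem~\ref{thm:vc}. For a positive integer $g$, let
\[ j = 7g, \qquad h = 2j^2, \qquad d = \Big\lfloor \log_2 \tbinom{2h}{h+j} \Big\rfloor, \qquad s = 2^d - 1. \]
We have
\[ \binom{2h}{h+j} = \binom{2h}{h} \prod_{i=1}^{j} \Big(1 - \frac{j}{h+i}\Big)
\ge \frac{4^h}{2h+1} \Big(1 - \frac{j^2}{h}\Big) = \frac{4^h}{4h+2}. \]
So $2h - d = \calO(\log g)$, and we can fix a constant $g$ with $2h - d + 2 \le \gamma g/12$.

Let $(\Gamma_0, \sigma)$ be an instance with $N$ vertices.
By taking disjoint copies, we may assume that $N$ exceeds any given constant.
From here on, asymptotic notation refers to $N \to \infty$.
Obtain $\Gamma$ from $\Gamma_0$ by replacing each edge $uv$ with two new $u$--$v$ paths, of lengths two and three.
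These paths form the \emph{$5$-cycle of $uv$}.
The graph $\Gamma$ is triangle-free and has $n = 11N/2$ vertices.
Let $r = \lceil n/g \rceil \le 6N/g$ and $k = 2^dN^2$, and let $m$ be the least integer such that
\begin{equation}\label{eq:m}
2m + n - \sigma + rd > 2k.
\end{equation}

Let $G$ be the complement of $\Gamma + rK_s + mK_2$.
The three summands give the core, the $r$ blocks, and the padding, respectively.
The complement of $P_1+P_3$ is connected, contains a triangle, and is not complete.
Each component of the complement of $G$ is triangle-free or complete, so $G$ is $(P_1+P_3)$-free.
Moreover, $2k < |V(G)| \le 2k + \calO(N)$.

The lists on the blocks in the next proof come from the standard integrality gap example for \textsc{Set Cover}.

\begin{lemma}\label{lem:p:yes}
If $\Gamma_0$ has a vertex cover $C$ of size at most $\sigma$, then $G$ is not $k$-choosable.
\end{lemma}
\begin{proof}
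We use the $2k$ colors in $\mathbb{F}_2^d \times \{1, \dots, 2N^2\}$.
Index the vertices of each block by the nonzero vectors $x \in \mathbb{F}_2^d$,
and give $x$ the $k$ colors $(u,i)$ with $\langle x,u \rangle = 1$.
Any $d-1$ vectors are orthogonal to a common nonzero vector, so each block needs at least $d$ colors.

Every cycle of $\Gamma$ contains both ends of an edge of $\Gamma_0$, so $(\Gamma - C) + mK_2$ is a forest.
Split the colors into two halves, and use them as the lists of the two sides of a bipartition of this forest.
The vertices of $C$ get arbitrary lists.
Any two vertices of the forest are adjacent in $G$ or have disjoint lists, so they need distinct colors.
In total, at least $2m + n - \sigma + rd$ colors are needed, which is too many by~\eqref{eq:m}.
\end{proof}

\subsection{Coloring from Arbitrary Lists}
Suppose now that every vertex cover of $\Gamma_0$ has size at least $\sigma + \gamma N$.
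Let $L$ be a $k$-list assignment of $G$ whose set of colors $P = L(V(G))$ satisfies $|P| < |V(G)|$.

\begin{lemma}\label{lem:matching}
The graph $\Gamma$ has a matching $M$ with at least $\sigma + \gamma N$ edges
such that $|L(u) \cap L(v)| \ge k/5 - \calO(N)$ for all $uv \in M$.
\end{lemma}
\begin{proof}
A color that appears in $i$ lists on a $5$-cycle appears at both ends of at least $i-2$ of its edges.
So the sizes of the five intersections sum to at least $5k - 2|P| \ge k - \calO(N)$.
In the $5$-cycle of each edge of $\Gamma_0$, select an edge with a largest intersection.

No selected edge has both ends in $V(\Gamma_0)$, and a vertex outside $V(\Gamma_0)$ meets at most one selected edge.
Hence the selected edges form disjoint stars.
From each star, pick its vertex in $V(\Gamma_0)$ if there is one.
Otherwise the star is a single edge, and we pick an end of the corresponding edge of $\Gamma_0$.
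The picked vertices form a vertex cover of $\Gamma_0$, so there are at least $\sigma + \gamma N$ stars.
Let $M$ consist of one edge from each.
\end{proof}

An \emph{item} is an edge of $M$ or a core vertex not covered by $M$.
Its list consists of the colors common to the lists of its vertices.
Each item is an independent set of $G$ and will receive a single color.
There are at most $n - \sigma - \gamma N$ items.

We color the core and the blocks in $r$ rounds.
Each round handles one block and at most $g$ items, and uses no color from an earlier round.
A round uses at most $b = s+g$ colors, so all rounds together use $\calO(N)$ colors.
To protect the padding, we put prices on the colors.
The next lemma shows that each round can be done cheaply.
Coloring an independent set from a random sample of colors follows Alon~\cite{Alo92};
here the sample is biased towards cheap colors.

\begin{lemma}\label{lem:round}
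Let $y \colon P \to [0,1]$ be prices with sum at most $k$.
In any round, a block and $g' \le g$ items can be properly colored from their lists
with a set of so far unused colors of total price at most $h + 1 + g'/2$.
\end{lemma}
\begin{proof}
Let $\ell = \lceil |V(G)|/2 \rceil$, so that $k \le \ell \le k + \calO(N)$.
Add dummy colors of price zero to the unused colors until there are exactly $2\ell$.
Let $P_1$ consist of the $\ell$ most expensive of these, and $P_2$ of the rest.
Let $\mu_1 \ge \mu_2$ be the average prices in $P_1$ and $P_2$, and let $\Delta = \mu_1 - \mu_2$.
Note that $\mu_1 + \mu_2 \le k/\ell \le 1$.

We first color the block.
Draw $h-j$ colors from $P_1$ and $h+j$ colors from $P_2$, uniformly and independently.
Suppose that the list of a vertex of the block contains fractions $\theta_1$ of $P_1$ and $\theta_2$ of $P_2$.
Then $\theta_1 + \theta_2 \ge (k - \calO(N))/\ell = 1 - o(1)$.
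The sample misses this list with probability
\[ (1-\theta_1)^{h-j}(1-\theta_2)^{h+j}
\le (1-\theta_1)^{h-j}\theta_1^{h+j} + o(1)
\le \tbinom{2h}{h+j}^{-1} + o(1) \le 2^{-d} + o(1), \]
where the second inequality holds because a binomial probability is at most $1$.
As $s < 2^d$ is a constant, the expected number of missed vertices is at most $1$ for large $N$.
Each missed vertex takes any color of its list that no earlier round used,
and each other vertex takes a sampled color of its list.
The expected total price is at most
\[ (h-j)\mu_1 + (h+j)\mu_2 + 1 \le h + 1 - j\Delta . \]
Fix an outcome whose price does not exceed this bound.

Next, give the items, one after another, the cheapest unused colors of their lists.
Each item has at least $k/5 - \calO(N) \ge \ell/6$ unused colors at its turn.
Let $\pi$ be the lowest price among them.
Let $\nu$ be the lowest price in $P_1$, so that $\mu_2 \le \nu \le \mu_1$.
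If $\pi > \nu$, then all these colors lie in $P_1$, and
\[ \frac{\ell}{6}(\pi - \nu) \le \sum_{c \in P_1} (y(c) - \nu) = \ell(\mu_1 - \nu) \le \ell\Delta . \]
In any case, $\pi \le \mu_1 + 6\Delta \le 1/2 + 7\Delta$.
Since $j = 7g \ge 7g'$, the price of the round is at most
$h + 1 - j\Delta + g'(1/2 + 7\Delta) \le h + 1 + g'/2$.
\end{proof}

It remains to choose the prices. We use the multiplicative weights method (see~\cite{AHK}).

\begin{lemma}\label{lem:p:no}
The graph $G$ has an $L$-coloring.
\end{lemma}
\begin{proof}
For a padding vertex $v$, let $x_v$ be the number of colors of $L(v)$ used so far.
Let $\varepsilon = N^{-1/2}$ and $\Phi = \sum_v (1+\varepsilon)^{x_v}$, where $v$ ranges over the padding.
Initially, $\Phi = 2m$.
In each round, we apply Lemma~\ref{lem:round} with the prices
\[ y(c) = \frac{1}{\Phi} \sum_{v \colon c \in L(v)} (1+\varepsilon)^{x_v}, \]
which lie in $[0,1]$ and sum to $k$.

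For $0 \le i \le b$, we have $(1+\varepsilon)^i \le 1 + i\varepsilon(1+\varepsilon)^b$.
Hence a round of total price $\rho$ multiplies $\Phi$ by at most $1 + \varepsilon(1+\varepsilon)^b\rho$.
The prices of all rounds sum to at most
\[ R = r(h+1) + (n - \sigma - \gamma N)/2 = \calO(N). \]
After the last round, every padding vertex $v$ therefore satisfies
\[ x_v \ln(1+\varepsilon) \le \ln \Phi \le \ln(2m) + \varepsilon(1+\varepsilon)^b R . \]
As $b$ is a constant and $m = \calO(N^2)$, this gives $x_v \le R + \calO(\sqrt{N}\log N)$.

By the minimality of $m$ in~\eqref{eq:m}, we have $k - m \ge (n - \sigma + rd)/2 - 1$.
Using $r \le 6N/g$ and the choice of $g$, we obtain
\[ k - m - R \ge \frac{\gamma N - r(2h-d+2)}{2} - 1 \ge \frac{\gamma N}{4} - 1 . \]
So for large $N$, each padding vertex still has $k - x_v \ge m$ unused colors in its list.
Theorem~\ref{thm:ert} completes the coloring.
\end{proof}

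By Lemmas~\ref{lem:pot} and~\ref{lem:p:no}, $G$ is $k$-choosable
if all vertex covers of $\Gamma_0$ have size at least $\sigma + \gamma N$.
By Lemma~\ref{lem:p:yes}, it is not $k$-choosable if there is one of size at most $\sigma$.
The graph $G$ has $\calO(N^2)$ vertices and can be constructed in polynomial time,
so Theorem~\ref{thm:vc} gives the last result.

\begin{theorem}\label{thm:p1p3}
\Ch{} is \coNP-hard on $(P_1+P_3)$-free graphs.
\end{theorem}

\begin{thebibliography}{99}\small

\bibitem{AK} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \emph{Theoret. Comput. Sci.} 237, 2000.

\bibitem{Alo92} N.~Alon. Choice numbers of graphs: a probabilistic approach. \emph{Combin. Probab. Comput.} 1, 1992.

\bibitem{Alo93} N.~Alon. Restricted colorings of graphs. In \emph{Surveys in Combinatorics}, LMS Lecture Note Series 187, 1993.

\bibitem{AT} N.~Alon and M.~Tarsi. Colorings and orientations of graphs. \emph{Combinatorica} 12, 1992.

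\bibitem{AHK} S.~Arora, E.~Hazan, and S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory Comput.} 8, 2012.

\bibitem{CC} M.~Chleb\'{\i}k and J.~Chleb\'{\i}kov\'{a}. Complexity of approximating bounded variants of optimization problems. \emph{Theoret. Comput. Sci.} 354, 2006.

\bibitem{EG} M.~N. Ellingham and L.~Goddyn. List edge colourings of some 1-factorable multigraphs. \emph{Combinatorica} 16, 1996.

\bibitem{ERT} P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor. Choosability in graphs. \emph{Congr. Numer.} 26, 1979.

\bibitem{Fel} M.~R. Fellows, F.~V. Fomin, D.~Lokshtanov, F.~Rosamond, S.~Saurabh, S.~Szeider, and C.~Thomassen. On the complexity of some colorful problems parameterized by treewidth. \emph{Inform. and Comput.} 209, 2011.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{GH} P.~A. Golovach and P.~Heggernes. Choosability of $P_5$-free graphs. In \emph{Proc. MFCS}, 2009.

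\bibitem{GHHP} P.~A. Golovach, P.~Heggernes, P.~van 't Hof, and D.~Paulusma. Choosability on $H$-free graphs. \emph{Inform. Process. Lett.} 113, 2013.

\bibitem{GJPS} P.~A. Golovach, M.~Johnson, D.~Paulusma, and J.~Song. A survey on the computational complexity of coloring graphs with forbidden subgraphs. \emph{J. Graph Theory} 84, 2017. Problem numbering as in arXiv:1407.1482.

\bibitem{GMM} S.~Gravier, F.~Maffray, and B.~Mohar. On a list-coloring problem. \emph{Discrete Math.} 268, 2003.

\bibitem{Gut} S.~Gutner. The complexity of planar graph choosability. \emph{Discrete Math.} 159, 1996.

\bibitem{Hol} I.~Holyer. The NP-completeness of edge-coloring. \emph{SIAM J. Comput.} 10, 1981.

\bibitem{JS} K.~Jansen and P.~Scheffler. Generalized coloring for tree-like graphs. \emph{Discrete Appl. Math.} 75, 1997.

\bibitem{Kie} H.~A. Kierstead. On the choosability of complete multipartite graphs with part size three. \emph{Discrete Math.} 211, 2000.

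\bibitem{KR} D.~Kobler and U.~Rotics. Edge dominating set and colorings on graphs with fixed clique-width. \emph{Discrete Appl. Math.} 126, 2003.

\bibitem{KKTW} D.~Kr\'{a}l', J.~Kratochv\'{\i}l, Zs.~Tuza, and G.~J. Woeginger. Complexity of coloring graphs without forbidden induced subgraphs. In \emph{Proc. WG}, 2001.

\bibitem{Oxl} J.~Oxley. \emph{Matroid Theory}, second edition. Oxford University Press, 2011.

\bibitem{RS} B.~Reed and B.~Sudakov. List colouring when the chromatic number is close to the order of the graph. \emph{Combinatorica} 25, 2005.

\bibitem{Viz} V.~G. Vizing. Coloring the vertices of a graph in prescribed colors (in Russian). \emph{Diskret. Analiz} 29, 1976.

\end{thebibliography}
\end{document}
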